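\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{geometry}
\begin{document}
\title{\textbf{The decays $\tau \to [\omega(782), \phi(1020)] K^{-} \nu_{\tau}$ with a partially conserved axial current in the extended NJL model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete leading-order axial amplitude of the decays $\tau \to [\omega(782), \phi(1020)] K^{-} \nu_{\tau}$ is derived in the extended Nambu--Jona-Lasinio model, with $K-K_1$ transitions on all lines and with any number of radial excitations. Unlike the earlier amplitude of this model, it satisfies the axial Ward identity and the soft-kaon theorem. Both properties survive when the strong vertex of the meson $K_{1B}$ is added. The spin-zero contribution, previously 10--15\% of the widths, becomes negligible, and the longitudinal fraction of the $\phi$ meson is predicted to be $0.35$. With no fit to these decays, the estimate $Br(\tau\to\phi K\nu_\tau)=(4.3-5.2)\times10^{-5}$ and the ratio of the $\omega K$ and $K_1(1270)$ modes agree with the world averages. The absolute $\omega K$ width is about two standard deviations below the data.
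\end{abstract}

\section{Introduction}
The decays $\tau \to VK^{-}\nu_{\tau}$, $V=\omega(782),\phi(1020)$, have been measured by CLEO, Belle and BaBar \cite{CLEO,Belle,BaBar}. They have been described by meson dominance \cite{Flores}, resonance chiral theory \cite{Guo} and angular momentum algebra \cite{Dai}. The calculation \cite{Guo} respects chiral symmetry, but contains neither excited axial vector mesons nor the $1^{+-}$ nonet. It gives about half of the observed $\phi K$ width.

The extended Nambu--Jona-Lasinio (NJL) model \cite{VW,Review} fixes the couplings of radially excited mesons through quark loops. Volkov, Pivovarov and Nurlan applied it to both decays and found agreement with experiment \cite{VPN}. However, their amplitude does not satisfy partial conservation of the axial current (PCAC). Indeed, switch off the widths and the radial mixing, and contract their contact, axial vector and pseudoscalar terms with the hadronic momentum $q$. In the notation of \cite{VPN}, this gives
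\begin{equation}\label{old}
q_\mu(\mathcal M_c+\mathcal M_A+\mathcal M_P)^{\mu\nu}=(m_u+m_s)I_{11}^{K\omega}\left[\frac1{Z_K}+\frac{2Z_Kq^2}{M_K^2-q^2}\right]q^\nu .
\end{equation}
For $M_K\to0$ the bracket should vanish, but it tends to $1/Z_K-2Z_K\approx-2.9$. The $K-K_1$ transitions are kept there in the normalization constant $Z_K$ and omitted in the strong vertices.

The closest result which satisfies PCAC is Osipov's amplitude for $\tau\to\rho\pi\nu_\tau$ in the local two-flavour model \cite{Osipov}. In that work, the excited states are inserted by modifying the propagators, with two new parameters, and a contact term is then adjusted to restore PCAC. A derivation from the extended model is not given. Later NJL studies of three-meson modes include transitions on external lines, but use the local model without excitations \cite{Three}.

In the present paper, such a derivation is given for unequal quark masses and any number of excitations. The residues and the contact term are calculated, and PCAC holds without adjustment.

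We also include the strong vertex of the $1^{+-}$ state $K_{1B}$. The physical mesons are the mixtures \cite{VO,Suzuki}
\begin{equation}\label{mix}
K_1(1270)=K_{1A}\sin\alpha+K_{1B}\cos\alpha,\qquad K_1(1400)=K_{1A}\cos\alpha-K_{1B}\sin\alpha .
\end{equation}
The weak coupling of $K_{1B}$ is suppressed by flavour symmetry, but its coupling to $VK$ is not. The latter is well known from the strong decays of $K_1$ \cite{VO,Suzuki} and has been used in the NJL model for final-state $K_1$ mesons \cite{K1final}. It is absent from the amplitudes of \cite{Guo,VPN}.

\section{The meson Lagrangian of the extended NJL model}
The usual approximations of the model are adopted. We work at leading order in $1/N_c$ and keep the divergent parts of the normal-parity quark loops. The vertex form factors are taken at the loop momentum and are held fixed in the derivative expansion. The excited scalar fields have no condensate.

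It is convenient to remove the Goldstone field from the quark loops by the chiral rotation $q=e^{i\gamma_5\Theta}Q$, as is done in the local model \cite{ER,BBR}. Let $\vartheta$ and $a_\mu$ be the $us$ entries of $\Theta$ and of the external axial source. The rotation turns the source into an axial field with the $us$ entry $u_\mu$ and a diagonal vector field $\Gamma_\mu$. To second order,
\begin{equation}\label{uG}
u_\mu=a_\mu-\partial_\mu\vartheta,\qquad
\Gamma_{u\mu}=-\Gamma_{s\mu}=-i\left[\vartheta\left(a_\mu-\tfrac12\partial_\mu\vartheta\right)^\dagger-\mathrm{h.c.}\right],\qquad \Gamma_{d\mu}=0 .
\end{equation}
These are absorbed into the spin-one meson fields, after which they occur only in the mass terms.

The ground and excited fields enter a loop in the combination $A_\mu=A_{0\mu}+\sum_{l=1}^N f_l(\mathbf k^2)A_{l\mu}$. We therefore regard $A_\mu$ as a vector in the space $\mathcal H$ spanned by the constant function $e=1$ and the form factors $f_l$. The model of \cite{VPN} has $N=1$ and $f_1=1+d\mathbf k^2$. The fields needed here are:
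\begin{itemize}
\item the strange axial vector field $A_\mu$;
\item the diagonal vector fields $V_{q\mu}$, $q=u,d,s$;
\item the excited strange pseudoscalar field $(m_u+m_s)P$, which lies in the span of the $f_l$.
\end{itemize}

The logarithmically divergent integral with one $u$ and one $s$ line defines an average over the loop momentum:
\begin{equation}\label{avg}
I_{11}\langle x\rangle=\frac{N_c}{4\pi^2}\int_0^\Lambda\frac{x(k^2)\,k^2dk}{E_uE_s(E_u+E_s)},\qquad \langle1\rangle=1,\qquad E_q=\sqrt{m_q^2+k^2}.
\end{equation}
The scalar product is $(x,y)=\langle x^\dagger y\rangle$. With two equal masses, the same formula defines $I_{20}$, $I_{02}$ and $\langle\dots\rangle_q$. We put
\begin{equation}
n=\frac43I_{11},\qquad \Delta=\frac32(m_u+m_s)^2,\qquad g_{u,d}^2=g_\omega^2=\frac{3}{2I_{20}},\qquad g_s^2=g_\phi^2=\frac{3}{2I_{02}} .
\end{equation}

At fixed $k$ the loop is that of the local model \cite{ER}. Its spin-one kinetic part is $-\frac13I\,\mathrm{tr}(V_{\mu\nu}^2+A_{\mu\nu}^2)$ with the chiral Yang--Mills field strengths, in which $V_{\mu\nu}$ contains $-i[A_\mu,A_\nu]$. As in \cite{VPN}, the integral $I_{11}$ is assigned to all divergent loops containing both flavours. Averaging over $k$ and adding the mass terms of the bosonization, we have
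\begin{align}
L={}&n\Big\langle-\tfrac12|D_\mu A_\nu-D_\nu A_\mu|^2+iv^{\mu\nu}A_\mu A_\nu^\dagger+\Delta|A_\mu+D_\mu P|^2\Big\rangle\nonumber\\
&+n\Big[\big(A_\mu-u_\mu e,\,\hat\mu^2(A^\mu-u^\mu e)\big)-m_0^2|\vartheta|^2-(P,\hat m_1^2P)\Big]\nonumber\\
&+\sum_q\frac1{g_q^2}\Big[-\tfrac12\langle V_{q\mu\nu}^2\rangle_q+\big(V_{q\mu}-\Gamma_{q\mu}e,\,\hat\mu_q^2(V_q^\mu-\Gamma_q^\mu e)\big)_q\Big].\label{L}
\end{align}
Here $v=V_u-V_s$, $D_\mu=\partial_\mu-iv_\mu$, and from now on $X_{\mu\nu}=\partial_\mu X_\nu-\partial_\nu X_\mu$. The constant $m_0^2$ is proportional to the sum of the current $u$ and $s$ masses. The hatted quantities are real positive operators. Their values play no role in Section 3.

For a final meson $V_\mu$ of mass $M_V$ one has
\begin{equation}
v_\mu=\eta_Vg_V\psi_VV_\mu,\qquad V_{u\mu}+V_{s\mu}=\sigma_Vv_\mu,\qquad \eta_\omega=\tfrac12,\quad\eta_\phi=\tfrac1{\sqrt2},\quad \sigma_\omega=-\sigma_\phi=1,
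\end{equation}
where $\psi_V$ is the normalized eigenvector of $\hat\mu_q^2$ with the eigenvalue $M_V^2$. Define
\begin{equation}
C_V=\langle\psi_V\rangle_q,\qquad h_V=2\eta_VC_VM_V^2/g_V,\qquad \kappa_V=n\eta_Vg_V .
\end{equation}
An external vector source enters (\ref{L}) in the same way as $\Gamma$. Hence, up to a sign,
\begin{equation}\label{hV}
\langle V|\bar u\gamma^\mu u-\bar s\gamma^\mu s|0\rangle=h_V\varepsilon^{*\mu}.
\end{equation}

To include $K_{1B}$, we give the field $A_\mu$ one more component, along a unit vector $b$ orthogonal to $\mathcal H$, with the same free kinetic term. The mixing is placed in $\hat\mu^2$. The brackets $\langle\dots\rangle$ always refer to the components in $\mathcal H$. If $\Pi$ is the projector on $\mathcal H$, the axial vector mass operator is
\begin{equation}
\hat M^2=\hat\mu^2+\Delta\Pi,\qquad \hat M^2\chi_i=M_i^2\chi_i,\qquad (\chi_i,\chi_j)=\delta_{ij},\qquad e_i=(\chi_i,e).
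\end{equation}

With $A=\sum_iA_i\chi_i$, the cubic terms containing $V$ are
\begin{align}
L_3={}&\kappa_V\sum_{i,j}t_V(\chi_i,\chi_j)\,Y(A_i^\dagger,A_j)
+i\kappa_V\Delta\,V^\mu\big\langle\psi_V\big[P^\dagger(A_\mu+\partial_\mu P)-\mathrm{h.c.}\big]\big\rangle\nonumber\\
&+ih_VV^\mu\left[\vartheta\left(a_\mu-\tfrac12\partial_\mu\vartheta\right)^\dagger-\mathrm{h.c.}\right],\label{L3}
\end{align}
where
\begin{align}
Y(\bar X,X)&=i\bar X^{\mu\nu}V_\mu X_\nu-iX^{\mu\nu}V_\mu\bar X_\nu+iV^{\mu\nu}X_\mu\bar X_\nu,\label{Y}\\
t_V(x,y)&=\langle\psi_Vxy\rangle+\sigma_V\beta\,(x_Ay_B+x_By_A).\label{t}
\end{align}
The symbols $x_A$ and $x_B$ denote the components of $x$ along the ground state $K_{1A}$ and along $b$.

For $\beta=0$, formula (\ref{L3}) is just the expansion of (\ref{L}). The term with $\beta$ is the $K_{1B}$ vertex, which is an addition to the model. Charge conjugation requires an anticommutator of the flavour matrices in it, and this gives the sign $\sigma_V$. Its Lorentz structure is assumed to be that of the $K_{1A}$ vertex.

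\section{The amplitudes of the processes and the Ward identity}
Up to a phase, the decay amplitude is $(G_F/\sqrt2)V_{us}L_\mu(H_V^\mu-H_A^\mu)$, where $L_\mu$ is the lepton current. The vector current part $H_V$ does not interfere with $H_A$ in the mass distribution, and we leave it as in \cite{VPN}. With $q=p_V+p_K$ and $s=q^2$, the axial part takes the form
\begin{align}
H_A^\mu&=F_1(s)\left(\varepsilon^{*\mu}-\frac{q^\mu(q\varepsilon^*)}{s}\right)+F_0(s)\frac{q^\mu(q\varepsilon^*)}{s},\label{H}\\
F_1(s)&=h_V\vartheta_K+\kappa_V\sum_i\frac{e_i(M_i^2-\Delta)}{M_i^2-s}\Big[(s-M_V^2)\,t_V(A_K,\chi_i)-\Delta\langle\psi_VP_K\chi_i\rangle\Big],\label{F1}\\
F_0(s)&=\sum_j\frac{f_{K_j}M_{K_j}^2\,G[\pi_j]}{M_{K_j}^2-s}.\label{F0}
\end{align}
The sums run over all axial vector and all pseudoscalar states, respectively. The vector $\pi_j\in\mathcal H$ describes the pseudoscalar meson $K_j$ with the decay constant $f_{K_j}$; see (\ref{modes}) below. For any $\pi\in\mathcal H$, let $\vartheta[\pi]$ be the coefficient of $e$ in the basis $e,f_1,\dots,f_N$, and let
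\begin{equation}\label{maps}
P[\pi]=\vartheta[\pi]e-\pi,\qquad A[\pi]=\vartheta[\pi]e-\Delta\hat M^{-2}\pi .
\end{equation}
The values of these linear maps on the kaon state $\pi_K$ are denoted by $\vartheta_K,P_K,A_K$. Finally,
\begin{equation}\label{G}
G[\pi]=h_V\vartheta_K\vartheta[\pi]-\kappa_VM_V^2\,t_V(A_K,A[\pi])-\kappa_V\Delta\big\langle\psi_V\big(P_KA[\pi]+A_KP[\pi]-2P_KP[\pi]\big)\big\rangle .
\end{equation}

Let us derive these formulas. A tree amplitude with three legs equals $L_3$ evaluated on the solutions of the linearized field equations. The undaggered fields will carry the final kaon, and the daggered ones the response to the source. Thus all transitions are summed automatically. The form factors $F_1$ and $F_0$ are the coefficients of $iKV^\mu a_\mu^\dagger$ for a transverse and a longitudinal source, where $K(x)$ is the kaon plane wave.

\paragraph{Linearized equations.}
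Put $W_\mu=A_\mu-u_\mu e$ and $\pi=\vartheta e-P$, so that $\vartheta=\vartheta[\pi]$ and $P=P[\pi]$. The quadratic Lagrangian of the strange fields is
\begin{equation}
L_2/n=-\tfrac12\|W_{\mu\nu}+a_{\mu\nu}e\|^2+\Delta\|\Pi W_\mu+a_\mu e-\partial_\mu\pi\|^2+(W_\mu,\hat\mu^2W^\mu)-(\pi,\hat m^2\pi),
\end{equation}
where $(\pi,\hat m^2\pi)=m_0^2|\vartheta|^2+(P,\hat m_1^2P)$.

For a transverse source, $\pi=0$ and $(\hat M^2-s)W_\mu=(s-\Delta)e\,a_\mu$. Therefore
\begin{equation}\label{R}
\vartheta=P=0,\qquad A_\mu=R(s)a_\mu,\qquad R(s)=e+\frac{s-\Delta}{\hat M^2-s}\,e=\sum_i\frac{e_i(M_i^2-\Delta)}{M_i^2-s}\chi_i .
\end{equation}

For a longitudinal source $a_\mu=\partial_\mu\xi$, the equation for $W$ gives $W_\mu=\Delta\hat M^{-2}\partial_\mu(\pi-\xi e)$. After its substitution,
\begin{equation}
L_2/n=\big(\partial_\mu(\pi-\xi e),\,\hat T\partial^\mu(\pi-\xi e)\big)-(\pi,\hat m^2\pi),\qquad \hat T=\Delta-\Delta^2\Pi\hat M^{-2}\Pi .
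\end{equation}
The operator $\hat T$ is positive on $\mathcal H$, because $\hat\mu^2>0$. The physical pseudoscalar states and their decay constants are given by
\begin{equation}\label{modes}
\hat m^2\pi_j=M_{K_j}^2\hat T\pi_j,\qquad n(\pi_j,\hat T\pi_l)=\delta_{jl},\qquad f_{K_j}=n(\pi_j,\hat Te).
\end{equation}
Completeness and the equalities $\vartheta[e]=1$, $P[e]=0$ imply
\begin{equation}\label{GMOR}
e=\sum_jf_{K_j}\pi_j,\qquad f_{K_j}M_{K_j}^2=n(\pi_j,\hat m^2e)=n\,m_0^2\,\vartheta[\pi_j].
\end{equation}
The second relation contains the known vanishing of the excited decay constants in the chiral limit \cite{VW}.

The final kaon is the solution with $\xi=0$ and $\pi=\pi_KK$:
\begin{equation}\label{kaon}
\vartheta=\vartheta_KK,\qquad P=P_KK,\qquad A_\mu=-A_K\partial_\mu K .
\end{equation}
In the presence of the source, the field equation is $s\hat T(\pi-\xi e)=\hat m^2\pi$. Writing $\pi=(e-r)\xi$, we get $(\hat m^2-s\hat T)r=\hat m^2e$, so that
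\begin{equation}\label{r}
r=\sum_j\frac{f_{K_j}M_{K_j}^2}{M_{K_j}^2-s}\pi_j,\qquad \vartheta=(1-\vartheta[r])\xi,\qquad P=-P[r]\xi,\qquad A_\mu=A[r]\partial_\mu\xi .
\end{equation}

\paragraph{The vertex.}
The axial field of the kaon is a gradient. In this case the second term of (\ref{Y}) vanishes, and we integrate the other two by parts. The terms $\mp\frac12\bar X^{\mu\nu}V_{\mu\nu}$ cancel, leaving
\begin{equation}\label{YW}
Y(\bar X,-\partial K)=-iK\big(V_\mu\partial_\nu\bar X^{\nu\mu}-\bar X_\mu\partial_\nu V^{\nu\mu}\big)=iKV^\mu\big(s\bar X^{\perp}_\mu-M_V^2\bar X_\mu\big),
\end{equation}
where $\bar X^\perp$ is the part of $\bar X$ transverse to $q$.

Now substitute (\ref{kaon}) and the conjugate of (\ref{R}) in (\ref{L3}). Its three terms give
\begin{equation}
\kappa_V(s-M_V^2)\,t_V(A_K,R),\qquad -\kappa_V\Delta\langle\psi_VP_KR\rangle,\qquad h_V\vartheta_K .
\end{equation}
Their sum is (\ref{F1}). No other Lorentz structure appears.

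For the longitudinal source we substitute the conjugate of (\ref{r}). Since $\partial_\mu V^\mu=0$, one may replace $\xi^\dagger V^\mu\partial_\mu K$ by $-KV^\mu\partial_\mu\xi^\dagger$. The three terms give
\begin{gather}
-\kappa_VM_V^2\,t_V(A_K,A[r]),\qquad
-\kappa_V\Delta\big\langle\psi_V\big\{P[r](A_K-P_K)+P_K(A[r]-P[r])\big\}\big\rangle,\nonumber\\
h_V\vartheta_K\big\{1-\tfrac12(1-\vartheta[r])-\tfrac12(1-\vartheta[r])\big\}.
\end{gather}
Their sum is $G[r]$, which is (\ref{F0}). This completes the derivation.

\paragraph{Properties of the amplitude.}
The following statements hold for all values of $N$, $\beta$, the masses and the mixing angles.

\begin{enumerate}
\item \emph{PCAC.} By (\ref{F0}) and (\ref{GMOR}),
\begin{equation}\label{PCAC}
q_\mu H_A^\mu=n\,m_0^2\,(q\varepsilon^*)\sum_j\frac{\vartheta[\pi_j]\,G[\pi_j]}{M_{K_j}^2-s}.
\end{equation}
The divergence consists of pseudoscalar poles only and vanishes with the current quark masses.

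\item \emph{Absence of a pole at $s=0$} for $m_0\neq0$. At this point $r=e$, and $A[e]=e-\Delta\hat M^{-2}e=R(0)$. Hence $F_0(0)=G[e]=F_1(0)$.

\item \emph{The soft-kaon theorem.} For $m_0=0$ one has $\pi_K=e/f_K$, $\vartheta_K=1/f_K$ and $P_K=0$. In the limit $p_K\to0$, i.e. $s\to M_V^2$, this gives $H_A^\mu\to h_V\varepsilon^{*\mu}/f_K$. In view of (\ref{hV}), this is the value required by current algebra.
\end{enumerate}

In the physical region, we replace $(M_i^2-s)^{-1}$ in (\ref{F1}) by the propagator used in \cite{VPN},
\begin{equation}
BW_i=\frac1{M_i^2-s-i\sqrt s\,\Gamma_i}.
\end{equation}
Since $F_1$ multiplies a transverse structure, this does not affect (\ref{PCAC}).

As a check, take $N=0$ and equal quark masses, and omit $K_{1B}$. Then $\hat\mu^2=M_V^2$, $M_A^2=ZM_V^2$, $A_K=1/(Zf_K)$, $\kappa_V=h_V/M_V^2$ and $f_K^2=2M_V^2(1-1/Z)/g_V^2$. The form factors become
\begin{equation}
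F_1=\eta_Vg_Vf_K\left(1+\frac{M_V^2}{M_A^2-s}\right),\qquad F_0=\eta_Vg_Vf_K\,\frac{Z+1}{Z}\,\frac{M_K^2}{M_K^2-s}.
\end{equation}
For $\rho^0\pi^-$, where $\eta_V=1$ and $f_K\to\sqrt2F_\pi$, these are exactly Eqs.~(6)--(8) of \cite{Osipov}, including the normalization.

\section{Numerical estimations}
We take the parameters of \cite{VPN}: $m_u=280$~MeV, $m_s=420$~MeV, $\Lambda=1.03$~GeV and $\alpha=57^\circ$. The differences $\delta=\theta-\theta^0$ of their radial mixing angles are $26.41^\circ$ for $K_1$, $20.3^\circ$ for $\omega$ and $11.27^\circ$ for $\phi$. To keep the comparison direct, the resonance parameters are taken from the same edition of the tables \cite{PDG}: $M_i=1272,\,1403,\,1650$~MeV and $\Gamma_i=90,\,174,\,150$~MeV. All numbers below were evaluated by hand. Dimensional quantities are in powers of GeV unless stated otherwise.

The integrals (\ref{avg}) are elementary and give
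\begin{equation}
n=0.04303,\qquad \Delta=0.735,\qquad g_\omega=6.136,\qquad g_\phi=7.492 .
\end{equation}
The mean and the standard deviation of $k^2$ are $(0.4039,\,0.2942)$ for the $us$ loop, $(0.3705,\,0.2921)$ for $uu$ and $(0.4337,\,0.2944)$ for $ss$. Thus $1$ and $z=(0.4039-k^2)/0.2942$ form an orthonormal basis of $\mathcal H$, with $\langle z^3\rangle=-0.547$.

Each ground-state vertex of \cite{VPN} is proportional to $\cos\delta+z'\sin\delta$, where $z'$ is the analogue of $z$ for its own flavours. Hence $C_V=\cos\delta_V$ and
\begin{align}
\psi_\omega&=0.8982+0.3495z,&\psi_\phi&=1.0005+0.1953z,\nonumber\\
\psi_A&=0.8956+0.4448z,&\chi_3&=0.4448-0.8956z .
\end{align}
According to (\ref{mix}), $\chi_1=\psi_A\sin\alpha+b\cos\alpha$ and $\chi_2=\psi_A\cos\alpha-b\sin\alpha$. This gives $e_i=(0.7511,\,0.4878,\,0.4448)$.

For the kaon, $\delta$ is only $2.6^\circ$, so in the estimates we decouple $K(1460)$ by letting $\hat m_1\to\infty$. This limit preserves properties 1--3. Then $\pi_K=e/f_K$, and
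\begin{equation}
f_KA_K=0.6014-0.0639z-0.0331b,\qquad f_K=\sqrt{0.6014\,n\Delta}=0.1379 .
\end{equation}
The form factors reduce to
\begin{equation}\label{simple}
F_1=c_V\Big[1+(s-M_V^2)\sum_{i=1}^3\lambda_iBW_i\Big],\qquad F_0=\frac{F_1(0)M_K^2}{M_K^2-s},
\end{equation}
where
\begin{equation}
c_V=\frac{h_V}{f_K},\qquad \lambda_i=\frac{\kappa_V}{h_V}\,e_i(M_i^2-\Delta)\,t_V(f_KA_K,\chi_i).
\end{equation}
For $\omega$ and $\phi$, respectively, $\kappa_V/h_V=1.410,\,1.185$, $f_K\langle\psi_VA_K\psi_A\rangle=0.5372,\,0.5546$ and $f_K\langle\psi_VA_K\chi_3\rangle=0.0826,\,0.2080$. Also $f_K(\psi_A,A_K)=0.5103$.

The residue of $F_1$ at a pole is the product of the weak coupling $w_i$ and the strong coupling $g_i$:
\begin{equation}\label{res}
w_i=\sqrt n\,e_i(M_i^2-\Delta),\qquad g_i=\sqrt n\,\eta_Vg_V(M_i^2-M_V^2)\,t_V(A_K,\chi_i).
\end{equation}
The corresponding partial width is $g_i^2p\,(1+p^2/3M_V^2)/(8\pi M_i^2)$, where $p$ is the momentum in the $VK$ rest frame. For $\beta=0$ this gives $\Gamma(K_1(1400)\to\omega K)=20$~MeV, or 12\% of the total width. The measured fraction is $(1\pm1)\%$ \cite{PDG}. We therefore fix $\beta$ by the condition $t_\omega(A_K,\chi_2)=0$:
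\begin{equation}
(0.5372-0.0331\beta)\cos\alpha=0.5103\,\beta\sin\alpha,\qquad \beta=0.656 .
\end{equation}

With this value, the ratio $t_\phi(A_K,\chi_1)/t_\phi(A_K,\chi_2)$ changes from $1.54$ to $0.51$. By nonet symmetry, the same ratio governs the decays $K_1\to K^*\pi$. Their fractions $(16\pm5)\%$ and $(94\pm6)\%$ \cite{PDG} give $0.45\pm0.09$ for its modulus. This is only a consistency check, since such data were used to determine $\alpha$ \cite{Suzuki}. The resulting constants are listed in Table~\ref{t1}.

\begin{table}[h]
\caption{The constants in the form factors (\ref{simple}).}\label{t1}
\begin{center}
\begin{tabular}{ccccccc}
\hline
$V$&$\beta$&$c_V$&$\lambda_1$&$\lambda_2$&$\lambda_3$&$F_1(0)$\\
\hline
$\omega$&0&0.679&0.421&0.248&0.103&0.502\\
$\omega$&0.656&0.679&0.575&0&0.103&0.515\\
$\phi$&0&1.395&0.366&0.215&0.218&0.793\\
$\phi$&0.656&1.395&0.237&0.424&0.218&0.755\\
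\hline
\end{tabular}
\end{center}
\end{table}

The spin-one and spin-zero axial parts of the branching fraction are
\begin{equation}\label{rate}
\frac{dBr_1}{ds}=\Phi\left(1+\frac{2s}{m_\tau^2}\right)\left(1+\frac{p^2}{3M_V^2}\right)|F_1|^2,\qquad \frac{dBr_0}{ds}=\Phi\,\frac{p^2}{M_V^2}|F_0|^2,
\end{equation}
where
\begin{equation}
\Phi=\mathcal N\left(1-\frac s{m_\tau^2}\right)^2\frac{p}{8\pi^2s^{3/2}},\qquad \mathcal N=\frac{G_F^2|V_{us}|^2m_\tau^3}{16\pi\Gamma_\tau}=0.337 .
\end{equation}
The substitution $s=s_0+(m_\tau^2-s_0)x^2$, $s_0=(M_V+M_K)^2$, makes the integrands smooth, with zeros of at least second order at both ends. The trapezoidal rule with $x=k/8$ gives $Br_1=\sum_kW_k|F_1(s_k)|^2$. Its terms are shown in Table~\ref{t2}. Doubling the step changes the sums by about 4\% or less.

\begin{table}[h]
\caption{The nodes, the weights and the values of $|F_1|^2$ for the two choices of $\beta$.}\label{t2}
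\begin{center}
\begin{tabular}{c|cccc|cccc}
\hline
&\multicolumn{4}{c|}{$\omega K$}&\multicolumn{4}{c}{$\phi K$}\\
$k$&$s_k$&$10^6W_k$&$\beta=0$&$\beta=0.656$&$s_k$&$10^6W_k$&$\beta=0$&$\beta=0.656$\\
\hline
1&1.653&3.37&7.09&10.47&2.303&0.326&1.49&2.54\\
2&1.725&11.84&3.58&5.31&2.344&1.168&1.60&2.43\\
3&1.844&21.33&1.86&1.60&2.412&2.166&1.98&2.55\\
4&2.011&27.21&1.67&0.40&2.507&2.860&2.97&3.39\\
5&2.226&26.29&0.74&0.11&2.629&2.862&4.87&5.49\\
6&2.489&18.26&0.41&0.19&2.778&2.053&5.51&6.60\\
7&2.799&6.69&0.75&0.46&2.954&0.773&3.21&4.19\\
\hline
\end{tabular}
\end{center}
\end{table}

The full vector current contribution $Br_{\rm vec}$ is not listed in \cite{VPN}, but the triangle inequality bounds it in terms of the entries of their table:
\begin{align}
10^4Br_{\rm vec}(\omega K)&\le3.79-\big(\sqrt{3.83-0.37}-\sqrt{0.0054}-\sqrt{0.00086}\big)^2\approx0.7,\nonumber\\
10^5Br_{\rm vec}(\phi K)&\le\big(\sqrt{0.0026}+\sqrt{0.0181}\big)^2\approx0.03 .
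\end{align}
(The $\phi K$ columns of that table are in units of $10^{-5}$, as their experimental entries show.) The pseudoscalar channel interferes only with spin-zero terms. Hence the ground-state spin-zero part in \cite{VPN} is at least the difference Ground$-(W_A+A)-(W_V+V)$ of their entries. The results are collected in Table~\ref{t3}.

\begin{table}[h]
\caption{The branching fractions for $\alpha=57^\circ$. The intervals reflect only the bounds on $Br_{\rm vec}$ and do not include the model uncertainty.}\label{t3}
\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline
&\multicolumn{3}{c|}{$10^4Br(\tau\to\omega K\nu_\tau)$}&\multicolumn{3}{c}{$10^5Br(\tau\to\phi K\nu_\tau)$}\\
&$\beta=0$&$\beta=0.656$&\cite{VPN}&$\beta=0$&$\beta=0.656$&\cite{VPN}\\
\hline
$Br_1$&1.83&1.52&&4.29&5.14&\\
$Br_0$&0.0003&0.0003&$\geq0.38$&0.0002&0.0002&$\geq0.44$\\
Total&1.8--2.5&1.5--2.2&3.79&4.3&5.1--5.2&3.15\\
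\hline
Exp&\multicolumn{3}{c|}{$4.1\pm0.9$ \cite{PDG}}&\multicolumn{3}{c}{$4.4\pm1.6$ \cite{PDG}}\\
&\multicolumn{3}{c|}{}&\multicolumn{3}{c}{$4.05\pm0.36$ \cite{Belle}, $3.39\pm0.34$ \cite{BaBar}}\\
\hline
\end{tabular}
\end{center}
\end{table}

The ground-state spin-zero contribution falls by three orders of magnitude. The omitted $K(1460)$ term may be comparable with what remains, but by (\ref{PCAC}) it carries the same small factor $m_0^2$.

This suppression can be tested with the polarization of $V$. Let $E_V^2=M_V^2+p^2$. In (\ref{rate}), the factor $1+p^2/3M_V^2$ is the sum of the transverse part $2/3$ and the longitudinal part $E_V^2/3M_V^2$. The spin-zero term produces only longitudinal mesons, and the vector current only transverse ones. Therefore
\begin{equation}\label{pol}
\frac{dBr_{\rm vec}}{ds}=\frac{dBr_T}{ds}-\frac{2M_V^2}{E_V^2}\left(\frac{dBr_L}{ds}-\frac{dBr_0}{ds}\right).
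\end{equation}
With $Br_0$ negligible, this separates the vector and axial currents without any resonance parameters.

For $\phi K$ the vector part is also negligible, and the longitudinal fraction is $E_V^2/(E_V^2+2M_V^2)$. It stays between $0.33$ and $0.38$ over the whole phase space, and its average with the weights of Table~\ref{t2} is
\begin{equation}
Br_L/Br=0.35 .
\end{equation}
In \cite{VPN}, about 14\% of the width has spin zero, and this fraction is at least $0.42$. It can be measured from the helicity angle in $\phi\to K^+K^-$, without reconstructing the $\tau$ direction.

\section{Discussion and Conclusion}
Formulas (\ref{H})--(\ref{F0}) give the complete tree-level axial amplitude of the Lagrangian (\ref{L}). They replace the axial amplitude of \cite{VPN}, which violates PCAC. They also extend the result of \cite{Osipov} to strange mesons and to radial excitations whose couplings are calculated. For $\beta=0$ they contain no new parameters.

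The numerical agreement is not improved in every respect. The $\phi K$ branching fraction agrees with the world average, although it lies above the BaBar value. The $\omega K$ branching fraction is about two standard deviations too low, whereas the value in \cite{VPN} agreed with the data. That agreement does not survive the inclusion of the missing vertices.

A likely source of the deficit is the weak coupling of $K_1(1270)$, which is the same here and in \cite{VPN}. From (\ref{res}), $w_1=0.138$, and
\begin{equation}
Br(\tau\to K_1(1270)\nu_\tau)=\mathcal N\,\frac{w_1^2}{M_1^2}\left(1-\frac{M_1^2}{m_\tau^2}\right)^2\left(1+\frac{2M_1^2}{m_\tau^2}\right)=1.9\times10^{-3},
\end{equation}
against the measured $(4.7\pm1.1)\times10^{-3}$ \cite{PDG}. The strong vertex is tested more directly by the ratio
\begin{equation}
\frac{Br(\tau\to\omega K\nu_\tau)}{Br(\tau\to K_1(1270)\nu_\tau)}=
\begin{cases}
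0.08-0.12&\text{this work, }\beta=0.656,\\
0.20&\text{the amplitude of \cite{VPN}},\\
0.087\pm0.028&\text{experiment \cite{PDG}}.
\end{cases}
\end{equation}
The related quantity $Br(K_1(1270)^-\to K^-\omega)$ has recently been measured to be $(9.4\pm1.9\pm0.7)\%$ \cite{BES}, which also favours the smaller ratio.

The absolute widths should be regarded as estimates, and we do not claim for them the 17\% precision quoted in \cite{VPN}. There are three reasons.
\begin{itemize}
\item The bosonized model relates the vector and axial vector mass terms, and the physical masses used here satisfy this relation only roughly.
\item The $\phi K$ width depends strongly on the poorly known $K_1(1650)$. For $\beta=0.656$, removing the term with $\lambda_3$ lowers it to $0.9\times10^{-5}$.
\item The transitions reduce the coupling $g_{\phi KK}=F_1(0)/2f_K$ to about $2.7$, while the $\phi$ width requires about $4.5$. A reduction of the same kind occurs for $g_{\rho\pi\pi}$ in the local model \cite{Osipov}.
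\end{itemize}
The mass spectra have not been compared with the data here.

The Ward identity, the soft-kaon theorem and relation (\ref{pol}) do not depend on these numerical inputs. A measurement of the $\phi$ polarization at Belle II could distinguish the present amplitude from the earlier one.

\end{document}
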